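\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}_{r-1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\loc}{\mathfrak{a}}
\newcommand{\ob}{\overline{\beta}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\renewcommand{\thetrma}{\Alph{trma}}
\renewcommand{\proofname}{\bf Proof}
\title{Widths of weighted Sobolev classes\\ on a domain with an arbitrary peak}
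\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We give two-sided estimates for the Kolmogorov, Gelfand and linear widths of
the class $W^r_{p,g}$ in $L_{q,v}$ on a domain with a peak, for all $r\in\N$
and $1<p,q<\infty$ with $r+\frac dq-\frac dp>0$. The peak and the weights are
as general as in the embedding theorem of Vasil'eva \cite[Theorem 1]{V}. Her
theorem on widths \cite[Theorem 2]{V} concerns power-logarithmic peaks and
weights with $p\le q$, and it omits the cases in which two competing exponents
coincide. For general data our estimates are sharp up to constant factors in
the error and in the dimension. They give the exact order throughout the scale
of \cite{V}, the omitted cases included, and for non-weighted classes on every
peak.

Let $d\ge2$. We write points of $\R^d$ as $x=(y,z)$, $z\in\R$, put
$\eta_z=(0,z)$, and denote by $B_t(x)$ the closed ball of radius $t$ about $x$.
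For positive weights $g$, $v$ on a domain $\Omega$, let
$$
W^r_{p,g}(\Omega)=\{f:\ \|\nabla^rf/g\|_{L_p(\Omega)}\le1\},\qquad
\|f\|_{L_{q,v}(\Omega)}=\|vf\|_{L_q(\Omega)}.
$$

\begin{Def}
A bounded domain $G$ belongs to ${\bf FC}(a,x_*)$ (is a John domain) if each
$x\in G$ is joined to $x_*$ by a curve $\Gamma_x$, parametrized by arc length
from $x$, such that $B_{at}(\Gamma_x(t))\subset G$ for all $t$.
\end{Def}

Fix an increasing Lipschitz function $\varphi:(0,1)\to(0,\infty)$ such that
$\varphi$ and $\varphi'$ tend to $0$ at the origin.

\begin{Def}[\cite{V}]\label{peak}
The class ${\bf FC}_\varphi(a)$ consists of the domains
$\Omega=\bigcup_{0<z\le1/2}\Omega_z$, where $\Omega_z\in{\bf FC}(a,\eta_z)$ and
$$
\underline c\,\varphi(z)\le\sup_{x\in\Omega_z}|x-\eta_z|\le
\min\{\overline c\,\varphi(z),\,c_\Omega z\}
$$
with positive constants $\underline c$, $\overline c$ and $c_\Omega<1$.
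\end{Def}

As in \cite{V}, the weights are $g(y,z)=g_0(z)$, $v(y,z)=v_0(z)$, where
\begin{equation}\label{go}
\frac{g_0(t)}{g_0(s)}\le C_*,\quad \frac{v_0(t)}{v_0(s)}\le C_*,\qquad
t,s\in[\max\{z/2,\,z-\varphi(z)\},\,z+\varphi(z)],\quad 0<z<1.
\end{equation}
The constants in $\lesssim$ and $\asymp$, and those denoted by $C$, depend only
on $p$, $q$, $r$, $d$, $\varphi$ and the constants in Definition \ref{peak} and
(\ref{go}). In Corollary \ref{cor1} they may also depend on the weights.

For a set $W$ in a normed space $Y$, the Kolmogorov, linear and Gelfand widths
are
$$
d_n=\inf_{\dim L\le n}\sup_{f\in W}\dist(f,L),\quad
\lambda_n=\inf_{\rk A\le n}\sup_{f\in W}\|f-Af\|,\quad
d^n=\inf_{\rk A\le n}\ \sup_{f\in W\cap\ker A}\|f\|,
$$
where $L$ is a subspace and $A$ a bounded linear operator in $Y$. We let
$\vartheta_n(W,Y)$ be any of them and put $\hat q=q$, $\min\{q,p'\}$, $p'$,
respectively. We abbreviate
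$\vartheta_n=\vartheta_n(W^r_{p,g}(\Omega),L_{q,v}(\Omega))$.

The orders of widths of Sobolev classes on a cube rest on the work of Kashin
\cite{Ka} and Gluskin \cite{Gl}. Away from one critical value of the smoothness
they persist on John domains \cite{Vj} and, for Kolmogorov widths, on
non-limiting power peaks \cite{Be}. Maz'ya and Poborchi \cite{MP} found the
embedding criterion for a peak, and Evans and Harris \cite{EH} estimated
approximation numbers on irregular domains for $r=1$, $p=q$. That a peak can
change the orders for $p<q$ was shown in \cite{V}; see \cite{Vd} for weights
depending on the distance to the boundary. Critical smoothness was studied by
Kulanin \cite{Ku} and Malykhin \cite{Ma1,Ma2}, and recently by Guo \cite{Guo},
who found the approximation numbers of critical Besov embeddings on Lipschitz
domains. For weighted integration operators on an interval see
\cite{EEH,LL,LS,Vr}, and for diagonal operators see \cite{Li}.

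Throughout, $1<p,q<\infty$, $r\in\N$, and
$$
\delta=r+\frac dq-\frac dp>0,\qquad \gamma=\frac\delta d,\qquad
\gamma_1=r+\frac1q-\frac1p,\qquad \frac1\nu=\Bigl(\frac1q-\frac1p\Bigr)_+ .
$$
For a bounded countable family $b$ of non-negative numbers, let
$b^*_m=\sup_{{\rm card}\,F=m}\min_{i\in F}b_i$ be its non-increasing
rearrangement; finite families are padded with zeros. We denote by $b^{(t)}$ the
rearrangement of the double family $\{b_ij^{-t}\}_{i,\,j\in\N}$, and by
$b\wedge\varepsilon$ the family $\{\min(b_i,\varepsilon)\}$.

The answer involves two sequences. The first describes the cells of the peak.
Put
$$
z_0=\tfrac12,\qquad z_{k+1}+\varphi(z_{k+1})=z_k,\qquad
h_k=g_0(z_k)v_0(z_k)\varphi(z_k)^\delta .
$$
The second describes its axis. Put $u=g_0\varphi^{-(d-1)/p}$,
$w=v_0\varphi^{(d-1)/q}$, and let $\Pol$ be the polynomials of degree less than
$r$. For an interval $J\subset(0,\frac12)$ let
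$$
E(J)=\sup\Bigl\{\min_{P\in\Pol}\|w(G-P)\|_{L_q(J)}:\
\|G^{(r)}/u\|_{L_p(J)}\le1\Bigr\}
$$
be the one-dimensional Poincar\'e constant, and set
$$
e_m=\sup\Bigl\{\min_{i\le m}E(J_i):\ J_1,\dots,J_m\text{ do not overlap}\Bigr\},
\qquad \mu_m=\max\{e_m,\,h^{(\gamma)}_m\}.
$$

If $p<q$ and $\hat q>2$, we put
$$
\beta=\min\Bigl\{\frac12-\frac1{\hat q},\,\frac1p-\frac1q\Bigr\},\qquad
\kappa=\frac{\hat q/2-1}{\beta}\ge\hat q,\qquad M=\lfloor n^{\hat q/2}\rfloor .
$$
Let $\tau=2$ for linear widths with $q=p'$, and $\tau=\kappa$ in all other
cases. Define
$$
\Psi_n(b)=\Bigl(\sum_{m\le M}\Bigl[\Bigl(\frac mM\Bigr)^{1/\kappa}b^*_m\Bigr]^\tau
\frac1m\Bigr)^{1/\tau},\qquad
\Lambda_n=\Bigl(\frac1M\sum_{k=1}^M(h^*_k)^\kappa
\Bigl(1+\log\frac Mk\Bigr)^{\hat q/2}\Bigr)^{1/\kappa}.
$$

\begin{Trm}\label{main}
Let $\Omega\in{\bf FC}_\varphi(a)$, let (\ref{go}) hold, and let
$W^r_{p,g}(\Omega)\subset L_{q,v}(\Omega)$. Put
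$$
\Phi_n=\begin{cases}
n^{1/\nu}\mu_n, & p\ge q\ \text{ or }\ \hat q\le2,\\
\Psi_n(\mu\wedge\mu_n), & p<q,\ \hat q>2,\ \gamma\ne1/\kappa,\\
\Psi_n(\mu\wedge\mu_n)+\Lambda_n, & p<q,\ \hat q>2,\ \gamma=1/\kappa.
\end{cases}
$$
Then there is $C\in\N$ such that
$$
\vartheta_{Cn}\lesssim\Phi_n,\qquad \vartheta_n\gtrsim\Phi_{2n},\qquad n\in\N .
$$
In particular, if $\mu_{2m}\asymp\mu_m$, then $\vartheta_n\asymp\Phi_n$ for
$n\ge C$.
\end{Trm}

The main step concerns the two-weighted Riemann--Liouville operator
$$
Tf(x)=\frac{w(x)}{(r-1)!}\int_x^{1/2}(t-x)^{r-1}u(t)f(t)\,dt,\qquad
T:L_p(0,\tfrac12)\to L_q(0,\tfrac12).
$$
We denote by $s_n$ the Kolmogorov, approximation or Gelfand number matching
$\vartheta_n$, indexed so that $s_0$ is the norm.

\begin{Trm}\label{rl}
Let $p<q$, $\hat q>2$. Let $u$, $w$ be any measurable weights that are locally
bounded above and away from zero on $(0,\frac12]$, let $w\in L_q$, and let $T$
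be bounded. Then, with constants depending only on $p$, $q$, $r$,
$$
s_{3rn}(T)\lesssim\Psi_n(e\wedge e_n),\qquad
s_n(T)\gtrsim\Psi_{2n}(e\wedge e_{2n}).
$$
\end{Trm}

For $p<q$ the constants $E(J)$ are given by a formula of Muckenhoupt type.

\begin{Sta}\label{muck}
If $p<q$, $w\in L_q$ and $T$ is bounded, then, with the supremum over
subintervals,
$$
E(J)\asymp\sup_{J'\subset J}\Bigl(\int_{J'}u^{p'}(t)\min_{P\in\Pol}
\bigl\|w\bigl((t-\cdot)_+^{r-1}-P\bigr)\bigr\|^{p'}_{L_q(J\setminus J')}\,dt
\Bigr)^{1/p'}.
$$
\end{Sta}

We turn to the scale of \cite{V}. For $0<z\le\frac12$ let
\begin{gather*}
g_0(z)=z^{-\beta_g}|\log z|^{-\alpha_g}\rho_g(|\log z|),\qquad
v_0(z)=z^{-\beta_v}|\log z|^{-\alpha_v}\rho_v(|\log z|),\\
\varphi(z)=z^\sigma|\log z|^\theta\rho_\varphi(|\log z|),
\end{gather*}
where each $\rho_*\in\{\rho_g,\rho_v,\rho_\varphi\}$ is positive and absolutely
continuous, $t\rho_*'(t)/\rho_*(t)\to0$ as $t\to\infty$, and
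$$
\sigma>1,\qquad r+(\sigma(d-1)+1)\Bigl(\frac1q-\frac1p\Bigr)=\beta_g+\beta_v,
\qquad \beta_vq<\sigma(d-1)+1 .
$$
Put $\alpha=\alpha_g+\alpha_v+\theta(d-1)(\frac1p-\frac1q)$,
$\rho=\rho_g\rho_v\rho_\varphi^{(d-1)(1/q-1/p)}$ and $c_j=j^{-\alpha}\rho(j)$.

\begin{Cor}\label{cor1}
Let $\alpha>0$ and $\{c_j\}\in l_\nu$. For large $n$ the following hold.
\begin{enumerate}
\item If $p\ge q$ or $\hat q\le2$, then
$\vartheta_n\asymp n^{-\gamma+1/\nu}+\|\{c_j\}_{j\ge n}\|_{l_\nu}$.
\item If $p<q$ and $\hat q>2$, then $\vartheta_n\asymp\Xi_n+\Upsilon_n$, where
$$
\Xi_n=\begin{cases}
n^{-\gamma-\beta},&\gamma>1/\kappa,\\
\bigl(\frac{\log n}{n}\bigr)^{\hat q\gamma/2},&\gamma=1/\kappa,\\
n^{-\hat q\gamma/2},&\gamma<1/\kappa,
\end{cases}\quad
\Upsilon_n=\begin{cases}
n^{-\alpha-\beta}\rho(n),&\alpha>1/\kappa,\\
n^{-\hat q\alpha/2}\bigl(\int_n^{n^{\hat q/2}}\!\rho^\tau(t)\frac{dt}t\bigr)^{1/\tau},
&\alpha=1/\kappa,\\
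n^{-\hat q\alpha/2}\rho(n^{\hat q/2}),&\alpha<1/\kappa.
\end{cases}
$$
\end{enumerate}
\end{Cor}

For $p\le q$, the cases omitted in \cite[Theorem 2]{V} are $\alpha=\gamma$ and
$\min\{\alpha,\gamma\}=1/\kappa$. Thus a critical peak and critical smoothness
in general produce different powers of the logarithm. Also, if $q=p'>2$,
$\alpha=1/q<\gamma$ and $\rho\equiv1$, then
$d_n\asymp d^n\asymp n^{-1/2}\log^{1/q}n$, whereas
$\lambda_n\asymp n^{-1/2}\log^{1/2}n$. The line $q=p'$ is exceptional for Besov
embeddings as well \cite{Guo}.

\begin{Cor}\label{cor2}
Let $g\equiv v\equiv1$ and let $\varphi$ be arbitrary. If $p\ge q$, then
$\vartheta_n\asymp n^{-r/d}$ for large $n$. If $p<q$, put
$$
\tilde e_m=\sup_{0\le t_0<\dots<t_m\le1/2}\ \min_{1\le i\le m}
(t_i-t_{i-1})^{\gamma_1}\varphi(t_i)^{(d-1)(1/q-1/p)} .
$$
Then $W^r_p(\Omega)\subset L_q(\Omega)$ if and only if $\tilde e_1<\infty$. In
that case $\vartheta_n\asymp\Phi_n$ for large $n$, where
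$\mu_m\asymp m^{-\gamma}+\tilde e_m$ and, if $\gamma=1/\kappa$,
$\Lambda_n\asymp(n^{-1}\log n)^{\hat q\gamma/2}$.
\end{Cor}

\section{Preliminary results}

We write $A\prec B$ if $A=U_1BU_2$ with $\|U_1\|\|U_2\|\lesssim1$; then
$s_n(A)\lesssim s_n(B)$. Also $s_{n+m}(A+B)\le s_n(A)+s_m(B)$. In reflexive
spaces, taking adjoints preserves approximation numbers and interchanges
Kolmogorov and Gelfand numbers \cite{Pi}. It replaces $(p,q)$ by $(q',p')$ and
leaves $\hat q$, $\beta$, $\kappa$, $\tau$ unchanged. We denote by
$D_b:l_p\to l_q$ the diagonal operator with diagonal $b$, by
$\id^N:l_p^N\to l_q^N$ the identity, and by $\chi_J$ the indicator of $J$ and
the multiplication by it.

\begin{trma}[\cite{Pi,St,Ka,Gl}]\label{balls}
Let $N\ge2n$. If $p\ge q$ or $\hat q\le2$, then $s_n(\id^N)\asymp N^{1/\nu}$.
Otherwise $s_n(\id^N)\asymp\min\{1,(N/M)^{1/\kappa}\}$; in particular,
$s_n(\id^{2n})\asymp n^{-\beta}$.
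\end{trma}

For an operator $A$ on a Euclidean space with orthonormal basis $\{{\bf e}_i\}$,
put $\ell(A)=(\Ex\|A{\bf g}\|^2)^{1/2}$, where ${\bf g}$ is a standard Gaussian
vector. If $A$ acts into $L_q$, then
$\ell(A)\asymp\|(\sum|A{\bf e}_i|^2)^{1/2}\|_q$.

\begin{trma}[Pajor, Tomczak-Jaegermann \cite{PT}]\label{ptj}
The $n$th Kolmogorov number of $A$ is at most $Cn^{-1/2}\ell(A)$.
\end{trma}

We use the Sudakov--Fernique inequality, the type 2 inequality in $L_t$ for
$2\le t<\infty$, and Gaussian concentration \cite{LT}. The last one gives
\begin{equation}\label{conc}
\Ex\max_{i\le N}F_i({\bf g})\le\max_{i\le N}\Ex F_i({\bf g})+\theta\sqrt{2\log N}
\end{equation}
for $\theta$-Lipschitz functions $F_i$. Rosenthal's inequality \cite{Ro} states
that $\Ex|\sum Z_i|^p\lesssim\sum\Ex|Z_i|^p+(\sum\Ex Z_i^2)^{p/2}$ for
independent symmetric $Z_i$ and $p>2$.

For a function $\omega$ supported in $[0,1]^d$ and a dyadic cube
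$Q\subset[0,1]^d$, let $\omega_Q$ be its copy on $Q$ under translation and
dilation. Compressing a sufficiently smooth Daubechies wavelet by an integer
factor gives the following.

\begin{trma}[\cite{Da}]\label{wav}
There is a non-zero $\omega\in C^r(\R^d)$, supported in $[0,1]^d$, such that the
$\omega_Q$ are orthogonal and
$\|\sum_Qx_Q(\nabla^r\omega)_Q\|_2^2\lesssim\sum_Q|Q|x_Q^2$.
\end{trma}

Put $\Delta_k=[z_{k+1},z_k]$, $\varphi_k=\varphi(z_k)$,
$\Omega_{(k)}=\bigcup_{z\in\Delta_k}\Omega_z$.

\begin{trma}[{\cite[Lemmas 2--5 and the proof of Theorem 1]{V}}]\label{geom}
We have $|\Delta_k|\asymp\varphi_k\asymp\varphi_{k+1}$. The sets $\Omega_{(k)}$
are John domains with a common constant and of diameter $\asymp\varphi_k$, and
they cover $\Omega$ with bounded multiplicity. Each contains balls of radius
$\asymp\varphi_k$ about all $\eta_z$, $z\in\Delta_k$. On $\Omega_{(k)}$ we have
$g\asymp g_0(z_k)$, $v\asymp v_0(z_k)$. The section of $\Omega$ at height
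$z\le\frac12$ has measure $\asymp\varphi(z)^{d-1}$.
\end{trma}

Finally, we list the properties of $\Psi_n$. Since $\tau\le\kappa$, it is a
monotone rearrangement-invariant norm, and it equals its supremum over finite
subfamilies. Let $b^{[N]}$ be the family $b$ with each term repeated $N$ times.
Directly from the definition,
\begin{gather}
(m/M)^{1/\kappa}b^*_m\le\Psi_n(b)\ \ (m\le M),\qquad
\Psi_n(b^{[N]})\lesssim N^{1/\kappa}\Psi_n(b),\label{ps1}\\
\Psi_n(1^{[N]})\lesssim(N/M)^{1/\kappa},\qquad
\Psi_n(b)\lesssim\Psi_{n'}(b)\lesssim(n/n')^{1/2}\Psi_n(b)\ \ (n'\le n).\label{ps2}
\end{gather}
Note that $(n/M)^{1/\kappa}\asymp n^{-\beta}$. Splitting $\{b_ij^{-t}\}$ into
dyadic ranges of $j$, we get
\begin{equation}\label{ps3}
\Psi_n(b^{(t)})\lesssim\Psi_n(b)\quad\text{for fixed }t>1/\kappa .
\end{equation}

\section{Decomposition of the embedding operator on a domain with a peak}

Until Lemma \ref{dec} we assume that $w\in L_q$ and $T$ is bounded. Put
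$V=w\Pol$. Then $E(J)$ is the norm of $T:L_p(J)\to L_q(J)/V$, and $Tf|_J\in V|_J$
whenever $f$ vanishes on $J$. By scaling, if $u\asymp u_*$ and $w\asymp w_*$ on
$J$ with constants $u_*$, $w_*$, then
\begin{equation}\label{scal}
E(J)\asymp u_*w_*|J|^{\gamma_1};\qquad\text{in particular,}\quad
E(\Delta_k)\asymp h_k .
\end{equation}
The next lemma is the partition method of Edmunds, Evans and Harris \cite{EEH}.

\begin{Lem}\label{part}
\begin{enumerate}
\item For finitely many non-overlapping intervals $J_i\subset J$ we have
$D_{\{E(J_i)\}}\prec T$ and $\|\{E(J_i)\}\|_{l_\nu}\lesssim E(J)$.
\item $e_m=\inf_\J\max_{J\in\J}E(J)$, where $\J$ runs over the partitions of
$(0,\frac12)$ into at most $m$ intervals.
\item For such a partition let $\Pi_J$ be projections of $L_q(J)$ onto $V|_J$ of
norm at most $r$, and $S_\J=\bigoplus_{J\in\J}(1-\Pi_J)\chi_JT\chi_J$. Then
$\rk(T-S_\J)\le rm$ and $\|S_\J\|\lesssim m^{1/\nu}\max_{J\in\J}E(J)$.
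\end{enumerate}
\end{Lem}

\begin{proof}
1. Choose unit vectors $f_i\in L_p(J_i)$, $y_i^*\in L_{q'}(J_i)$ with
$y_i^*\perp V$ and $\langle Tf_i,y_i^*\rangle\ge E(J_i)/2$. Then
$\langle Tf_i,y_j^*\rangle=0$ for $i\ne j$. So the diagonal operator factors
through $T:L_p(J)\to L_q(J)/V$.

2. Given $\J$, one of any $m$ non-overlapping intervals lies in an element of
$\J$. Hence $e_m\le\max_{J\in\J} E(J)$. Conversely, let $\varepsilon>e_m$. The
function $t\mapsto E((t,t'))$ is continuous on $(0,t']$ and vanishes at $t'$,
because $u^{\pm1}$, $w^{\pm1}$ are locally bounded. It tends to $E((0,t'))$ as
$t\to0$, by Fatou's lemma and $\dim V<\infty$. So, moving left from $\frac12$,
we can cut off intervals with $E=\varepsilon$ as long as the remaining interval
has $E>\varepsilon$. This happens at most $m-1$ times.

3. On each $J$ the range of $T-S_\J$ lies in $V|_J$, and the summand of $S_\J$
has norm at most $(1+r)E(J)$.
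\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{muck}]
The operator $T:L_p(J')\to L_q(J\setminus J')/V$ has rank at most $r$, so its
norm is equivalent to the expression under the supremum. Let $H$ be the supremum
of these norms. Clearly $H\le E:=E(J)$.

Let $\|f\|_{L_p(J)}=1$. Cut $J$ into $N$ intervals $J_i$ so that
$f_i=\chi_{J_i}f$ has norm $N^{-1/p}$, and let $P_i\in V$ be a best
approximation of $Tf_i$ on $J\setminus J_i$. Call $i$ good if
$\|P\|_{L_q(J_i)}\le\|P\|_{L_q(J\setminus J_i)}$ for all $P\in V$. If $i$ is not
good, then some element of a fixed Auerbach basis of $V|_J$ has norm $\gtrsim1$
on $J_i$; so there are at most $C$ such $i$. For good $i$, comparing $P_i$ with
the best approximation on $J$ gives $\|Tf_i-P_i\|_{L_q(J_i)}\le3EN^{-1/p}$.
Hence
$$
E\le N^{1/p'}H+3N^{1/q-1/p}E+CN^{-1/p}E,
$$
and we take $N$ large.
\end{proof}

The cells of the peak will be described by operators from $L_p$ to $L_q$ on a
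disjoint union of copies of $\R^d$, indexed by $k$.

\begin{Def}
A multiscale operator with coefficients $h$ is an operator
$$
Kf=\sum_k\sum_{j\ge0}\sigma_{k,j}\sum_{i\in{\cal I}_{k,j}}
\langle f,\psi_i\rangle\phi_i,\qquad \sigma_{k,j}=h_k2^{-j\gamma},
$$
where $|\phi_i|\lesssim2^{j/q}\chi_{B_i}$, $|\psi_i|\lesssim2^{j/p'}\chi_{B_i}$.
Here $\{B_i\}_{i\in{\cal I}_{k,j}}$ are balls of measure $\asymp2^{-j}$ with
bounded overlap, lying in the ball $B_C(0)$ of the $k$th copy.
\end{Def}

We call the term with given $k$, $j$ a level. If at most one level is chosen for
each $k$, then their sum is $\prec$ the diagonal operator in which each chosen
$\sigma_{k,j}$ is repeated $C2^j$ times. For $\varepsilon>0$ let $j_k$ be the
least $j\ge0$ with $\sigma_{k,j}\le\varepsilon$. Write
$K=K^\varepsilon+K_\varepsilon$, where $K^\varepsilon$ consists of the levels
$j<j_k$. Since $\gamma>1/\nu$,
\begin{equation}\label{tr1}
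\|K_\varepsilon\|\lesssim\bigl\|\{\sigma_{k,j_k}2^{j_k/\nu}\}_k\bigr\|_{l_\nu}.
\end{equation}
For $p\le q$ this is at most $C\varepsilon$. By the definition of
$h^{(\gamma)}$,
\begin{equation}\label{tr2}
\rk K^\varepsilon\lesssim\sum_{k:\,j_k>0}2^{j_k}\le2m\qquad
\text{if }\ \varepsilon\ge h^{(\gamma)}_m .
\end{equation}

The following lemma is a discrete form of Reshetnyak's representation \cite{Re}.

\begin{Lem}\label{john}
Let $G\in{\bf FC}(a,0)$, $\sup_G|x|=1$. There are a linear map $P$ into $\Pol$
and multiscale operators $K_{\ob}$, each with the single coefficient $1$, such
that $f-Pf=\sum_{|\ob|=r}K_{\ob}(\chi_G\partial^{\ob}f)$ on $G$ whenever
$\nabla^rf\in L_p(G)$.
\end{Lem}

\begin{proof}
The curves $\Gamma_x$ have length at most $1/a$, the set $G$ contains the open
ball of radius $a$ about $0$, and $a\le1$. Extend $\Gamma_x$ by $0$ up to
$t=1/a$. Then $B_{5\epsilon t}(\Gamma_x(t))\subset G$ with $\epsilon=a^2/10$.
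Let $t_j=a^{-1}(1-\epsilon)^j$, and let $Z_j\ni0$ be a maximal
$\epsilon t_j$-separated subset of $B_1(0)$. A chain is a sequence
$\xi_j\in Z_j$ with
$$
\xi_0=0,\qquad |\xi_j-\xi_{j+1}|\le3\epsilon t_j,\qquad
B_{4\epsilon t_j}(\xi_j)\subset G .
$$
Every chain converges, and its limit lies in $B_{3t_j}(\xi_j)$. Rounding
$\Gamma_x(t_j)$ to $Z_j$ gives a chain with limit $x$. The limits of chains with
a given initial segment form a compact set. So the lexicographically first chain
$\{\xi_j(x)\}$ with limit $x$ is a Borel function of $x$.

Let $P_{j,\xi}$ be the orthogonal projection onto $\Pol$ on
$B_{\epsilon t_j}(\xi)$, and $P=P_{0,0}$. At each Lebesgue point of $f$,
$$
f(x)-Pf(x)=\sum_{j\ge0}\bigl(P_{j+1,\xi_{j+1}(x)}f-P_{j,\xi_j(x)}f\bigr)(x).
$$
For each possible pair $(\xi_j,\xi_{j+1})$, expand the polynomial in parentheses
in powers of $(x-\xi_j)/t_j$. By the Poincar\'e inequality in
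$B=B_{4\epsilon t_j}(\xi_j)$, its coefficients are bounded by
$Ct_j^{r-d}\|\nabla^rf\|_{L_1(B)}$. By the Hahn--Banach theorem they have the
form $\int_B\psi\cdot\nabla^rf$ with
$|\psi|\lesssim t_j^{r-d}=t_j^\delta\,t_j^{-d/q}\,t_j^{-d/p'}$. It remains to
group the indices $j$ according to the dyadic size of $(at_j)^d$.
\end{proof}

Let $P_*$ be the orthogonal projection onto $\Pol$ on a fixed ball in
$\Omega\cap\{z>\frac12\}$. Let $X=\{f:\nabla^rf/g\in L_p(\Omega),\ P_*f=0\}$,
with the norm $\|\nabla^rf/g\|_p$. This is a reflexive Banach space. Denote by
$I:X\to L_{q,v}(\Omega)$ the embedding. If $I$ is bounded, then $I^*$ has dense
range, so the functionals in the definition of $s_n(I)$ may be taken continuous
on $L_{q,v}$. Since $W^r_{p,g}$ is the sum of $\Pol$ and the unit ball of $X$,
and $P_*$ is continuous on $L_{q,v}$,
\begin{equation}\label{ws}
\vartheta_{n+\dim\Pol}\le s_n(I)\le\vartheta_n .
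\end{equation}
As in \cite{MP}, we now reduce to one variable by expanding in powers of $y$.

\begin{Lem}\label{dec}
The inclusion $W^r_{p,g}(\Omega)\subset L_{q,v}(\Omega)$ holds if and only if
$w\in L_q$ and $T$ is bounded. In this case $T\prec I$, and $I$ is a sum of at
most $C$ operators, each of which has rank at most $C$, or is $\prec T$, or is
$\prec K$ for a multiscale operator $K$ with coefficients $h$.
\end{Lem}

\begin{proof}
Let the inclusion hold. Then $v\in L_q(\Omega)$, so $w\in L_q$, and $I$ is
bounded by the closed graph theorem. Send $f\in L_p(0,\frac12)$ to the function
$(Tf/w)(z)$, extended by zero for $z\ge\frac12$. Send an element of $L_{q,v}$ to
$w(z)$ times its mean over the section at height $z$. By Theorem \ref{geom} both
maps have norm $\lesssim1$, so $T\prec I$.

Conversely, let $w\in L_q$ and let $T$ be bounded. Then $h\in l_\nu$ by Lemma
\ref{part} and (\ref{scal}), so multiscale operators with coefficients $h$ are
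bounded. Let $P_k$ be given by Lemma \ref{john} for the rescaled domain
$\Omega_{(k)}$, and let $\chi_k$ be the indicator of
$\Omega_{(k)}\setminus\bigcup_{i<k}\Omega_{(i)}$. By Theorem \ref{geom} and
scaling, $f\mapsto\sum\chi_k(f-P_kf)$ is a sum of at most $C$ operators of the
third kind.

It remains to treat $\sum\chi_kP_kf$. Write $P_kf=\sum_{\ob}y^{\ob}p_{k,\ob}(z)$,
where $\deg p_{k,\ob}<r-|\ob|$. Put
$a_k=\|\nabla^rf/g\|_{L_p(\Omega_{(k)}\cup\Omega_{(k+1)})}$. Comparing $P_kf$
and $P_{k+1}f$ with $f$ on a common ball about $\eta_{z_{k+1}}$, we get
$$
|(p_{k,\ob}-p_{k+1,\ob})^{(i)}|\lesssim
g_0(z_k)\varphi_k^{r-|\ob|-i-d/p}a_k\quad\text{on }\Delta_k,\qquad i\ge0 .
$$
Glue these polynomials with a rescaled smooth cut-off into a smooth function
$F_{\ob}$ that equals $p_{k,\ob}$ on the right half of $\Delta_k$ and
$p_{k+1,\ob}$ near $z_{k+1}$. Let $G_{\ob}$ be its primitive of order $|\ob|$
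taken from the point $\frac12$. Then
$\|G_{\ob}^{(r)}/u\|_{L_p(\Delta_k)}\lesssim a_k$. Hence
$S_{\ob}f=(-1)^rG^{(r)}_{\ob}/u$ defines an operator $X\to L_p$ of norm
$\lesssim1$, and $wG_{\ob}-TS_{\ob}f\in V$.

Let $\pi_k$ be the orthogonal projection onto $\Pol$ on the right half of
$\Delta_k$, and put
$$
R_{\ob}(wG)=\sum_k\chi_k\,y^{\ob}(\pi_kG)^{(|\ob|)}(z).
$$
On $\Omega_{(k)}$ we have $|y|\lesssim\varphi_k$, so the $k$th term is bounded by
$C\varphi_k^{-1/q}\|G\|_{L_q(\Delta_k)}$. Thus $R_{\ob}:L_q\to L_{q,v}(\Omega)$
has norm $\lesssim1$. Finally, $\sum\chi_kP_kf=\sum R_{\ob}(wG_{\ob})$ differs
from $\sum R_{\ob}TS_{\ob}f$ by an element of the fixed space $\sum R_{\ob}V$.
\end{proof}

For lower estimates we use the following operators. Let $\F$ be a finite set of
pairs $i=(k,Q)$, where $Q\subset[0,1]^d$ is a dyadic cube placed in the $k$th
copy of $\R^d$. Put $\sigma_i=h_k|Q|^\gamma$ and, for $x\in\R^\F$,
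$$
\|x\|_{(p)}=\Bigl\|\sum x_i|Q|^{-1/p}(\nabla^r\omega)_Q\Bigr\|_p,\qquad
\|x\|_{[q']}=\Bigl\|\sum x_i|Q|^{-1/q'}\omega_Q\Bigr\|_{q'} .
$$
Let $D^\F:(\R^\F,\|\cdot\|_{(p)})\to(\R^\F,\|\cdot\|_{[q']})^*$ be given by the
form $\sum\sigma_ix_ix_i'$. Interpolation between $L_1$ and $L_2$, with Theorem
\ref{wav}, gives
\begin{equation}\label{typ}
\|x\|_{(p)}\lesssim\|x\|_{l_p}\ \ (p\le2),\qquad
\|x\|_{[q']}\lesssim\|x\|_{l_{q'}}\ \ (q\ge2).
\end{equation}
If the cubes do not overlap, these bounds hold for all $p$, $q$.

\begin{Lem}\label{test}
Let $I$ be bounded. Then $D^\F\prec I$. Moreover, $D_b\prec I$ for every finite
subfamily $b$ of
\begin{enumerate}
\item the family in which $h_kN_k^{-\gamma}$ is repeated $N_k$ times, for any
$N_k\in\N$;
\item the family $\{h_kj^{-\gamma}\}_{k,j}$, provided that $p\le2\le q$.
\end{enumerate}
In particular, $h^{(\gamma)}_m\id^m\prec I$ for all $m$.
\end{Lem}

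\begin{proof}
Transplant the $k$th unit cube to a cube of side $\asymp\varphi_k$ in
$\Omega_{(k)}\cap\{z\in\Delta_k\}$. Take
$$
f=\sum x_i\,g_0(z_k)(\varphi_k^d|Q|)^{r/d-1/p}\omega_Q,\qquad
f^*=\sum x_i'\,v_0(z_k)(\varphi_k^d|Q|)^{-1/q'}\omega_Q .
$$
Then $\|f\|_X\lesssim\|x\|_{(p)}$ and $\|f^*/v\|_{q'}\lesssim\|x'\|_{[q']}$. By
orthogonality, $\int ff^*$ is a constant multiple of $\sum\sigma_ix_ix_i'$. Thus
$D^\F\prec I$. For assertion 1 take $N_k$ cubes of one generation with
$|Q|\asymp1/N_k$; for assertion 2 take cubes of all generations. Then apply
(\ref{typ}). For the last claim choose $m$ pairs with
$h_kj^{-\gamma}\ge h^{(\gamma)}_m/2$, and let $N_k$ be the largest $j$ paired
with $k$.
\end{proof}

\section{Estimates of widths}

Until the proof of Theorem \ref{main} we suppose that $p<q$ and $\hat q>2$. We
first estimate diagonal and multiscale operators, and then $T$. The following
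lemma is a block version of Gaussian approximation based on Chevet's inequality;
for one block see \cite[Section 4]{Guo}.

\begin{Lem}\label{samp}
Let $p\le2\le q$, and let $H=H_1\oplus\dots\oplus H_L$ be an orthogonal sum of
Euclidean spaces. Let $A=(A_i):H\to L_q$ and $B=(B_i):L_p\to H$ have norms
$\lesssim1$, and let $t_i\ge1$. Then $\sum t_iA_iB_i$ lies within distance $C$
of an operator of rank
$\lesssim\sum t_i^2\bigl(\ell(A_i)^2+\ell(B_i^*)^2+L\bigr)$.
\end{Lem}

\begin{proof}
First let $A=(A_i)$ be any operator from an orthogonal sum of $L$ Euclidean
spaces into $L_q$ or a Hilbert space, and $B=(B_i)$ any operator from $L_p$ into
another such sum. For independent standard Gaussian matrices $G_i$ and
$\theta_i\ge0$ we claim that
\begin{equation}\label{chev}
\Ex\Bigl\|\sum\theta_iA_iG_iB_i\Bigr\|\lesssim\max_i\theta_i
\bigl(\|B\|\ell(A_i)+\|A\|\ell(B_i^*)+\sqrt L\,\|A\|\|B\|\bigr).
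\end{equation}
We may assume $\|A\|=\|B\|=1$. The norm is the supremum of
$\sum\theta_i\langle G_iB_ix,A_i^*y\rangle$ over unit vectors $x$, $y$. Classify
the pairs $(x,y)$ by the numbers $\xi_i=L^{-1/2}\lceil\sqrt L|B_ix|\rceil$ and
$\zeta_i=L^{-1/2}\lceil\sqrt L|A_i^*y|\rceil$. Since $|\xi|,|\zeta|\le2$, there
are at most $C^L$ classes. Within a class,
$$
|B_ix\otimes A_i^*y-B_ix'\otimes A_i^*y'|^2\le
2\xi_i^2|A_i^*(y-y')|^2+2\zeta_i^2|B_i(x-x')|^2 .
$$
By the Sudakov--Fernique inequality and type 2, the expected supremum over a
class is at most
$$
\sqrt2\,\Ex\Bigl\|\sum\theta_i\xi_iA_i{\bf g}_i\Bigr\|+
\sqrt2\,\Ex\Bigl\|\sum\theta_i\zeta_iB_i^*{\bf g}_i'\Bigr\|
\lesssim\max_i\theta_i\bigl(\ell(A_i)+\ell(B_i^*)\bigr).
$$
Each such supremum is $(\max\theta_i)$-Lipschitz in $(G_i)$, so (\ref{conc})
gives (\ref{chev}).

Now put $n_i=\lceil t_i^2(\ell(A_i)^2+\ell(B_i^*)^2+L)\rceil$, take
$G_i:H_i\to\R^{n_i}$, and consider $\sum t_in_i^{-1}A_iG_i^*G_iB_i$. Its mean is
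$\sum t_iA_iB_i$. Symmetrize with an independent copy $(G_i')$ and pass to
$(G_i\pm G_i')/\sqrt2$. The expected deviation from the mean is then at most
$$
2\,\Ex\Bigl\|\sum\theta_iA_iG_i^*\tilde B_i\Bigr\|,\qquad
\theta_i=t_in_i^{-1/2},\quad \tilde B_i=n_i^{-1/2}G_i'B_i .
$$
By (\ref{chev}) with $A$ the identity, $\Ex\|\tilde B\|\lesssim1$. The function
$\ell(\tilde B_i^*)$ of $G_i'$ is $C$-Lipschitz and has mean square
$\ell(B_i^*)^2$. So $\Ex\max\theta_i\ell(\tilde B_i^*)\lesssim1$ by
(\ref{conc}). Applying (\ref{chev}) conditionally on $(G_i')$ finishes the proof.
\end{proof}

\begin{Lem}\label{upper}
{\rm(a)} For every bounded family $b$ we have $s_{Cn}(D_b)\lesssim\Psi_n(b)$.

{\rm(b)} If $\gamma=1/\kappa$ and $K$ is a multiscale operator with coefficients
$h$, then $s_{Cn}(K)\lesssim\Psi_n(h^{(\gamma)})+\Lambda_n$.
\end{Lem}

\begin{proof}
In case (a) we regard $D_b$ as a multiscale operator $K$ with coefficients $h=b$
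that has only the levels $j=0$. In case (b) we put $b=h^{(\gamma)}$. Normalize
the right-hand side to $1$. By (\ref{tr1}) we may discard the levels with
$\sigma_{k,j}\le1$. By (\ref{ps1}), $b_M^*\le1$ and $(h_k^*)^\kappa\le M/k$ for
$k\le M$. So a finite sum remains. If $j_k$ levels remain in the $k$th copy,
then in both cases
\begin{equation}\label{norml}
2^j\sigma_{k,j}^\kappa=h_k^\kappa\ \text{ on these levels},\qquad
\sum_kh_k^\kappa j_k^{\hat q/2}\lesssim M .
\end{equation}
Indeed, $j_k\le1$ in case (a), and $j_k\le1+\log_2h_k^\kappa$ for $h_k>1$ in case
(b). The adjoint of a multiscale operator is multiscale for $(q',p')$. So it
suffices to treat Kolmogorov numbers, and approximation numbers with $q\le p'$.
In both cases $\hat q=q$.

Write $\sigma_i=\sigma_{k,j}$ for $i\in{\cal I}_{k,j}$. Let $\|f\|_p\le1$,
$f_i=\langle f,\psi_i\rangle$, and let $\Mx$ be the Hardy--Littlewood maximal
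operator, which we use as in Hedberg's argument \cite{He}. On $B_i$ we have
$|f_i|\lesssim\min\{1,2^{-j/p}\Mx f\}$. Hence for $p<2$
\begin{equation}\label{bess}
\sum f_i^2\lesssim\int\sum_j2^j\min\{1,2^{-j/p}\Mx f\}^2\lesssim
\int(\Mx f)^p\lesssim1 .
\end{equation}

{\bf Step 1. Kolmogorov numbers.} Put $A{\bf e}_i=\sigma_i^{\kappa/q}\phi_i$. By
(\ref{norml}), $|A{\bf e}_i|\lesssim h_k^{\kappa/q}\chi_{B_i}$ and
$\ell(A)\lesssim M^{1/q}\le\sqrt n$. By Theorem \ref{ptj} it suffices to write
$Kf=Ax+f'$ with $|x|+\|f'\|_q\lesssim1$. If $p<2$, then $\kappa=q$, and we take
$x_i=f_i$.

Let $p>2$, so that $\frac\kappa q=\frac{p(q-2)}{2(q-p)}$. The numbers
$t_{k,j}=2^{j/p}\sigma_{k,j}^{-q/(q-p)}$ grow geometrically in $j$. Put
$x_i=\sigma_i^{1-\kappa/q}f_i$ if $2^{j/p}|f_i|>t_{k,j}$, and $x_i=0$ otherwise.
In the first case $x_i^2=f_i^2(2^{-j/p}t_{k,j})^{p-2}$. Therefore
$$
|x|^2\lesssim\int(\Mx f)^2\sum_{j:\,t_{k,j}\le C\Mx f}t_{k,j}^{p-2}
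\lesssim\int(\Mx f)^p,\qquad
|f'|\lesssim\sum_jt_{k,j}^{p/q-1}\min\{t_{k,j},\Mx f\}\lesssim(\Mx f)^{p/q},
$$
as required.

If $p=2$, we apply Theorem \ref{ptj} to $K$ itself. At a fixed point of the
$k$th copy, the kernel is a combination of at most $C$ functions $\psi_i$ per
level, with coefficients $\lesssim h_k$. Since
$|\langle\psi_i,\psi_{i'}\rangle|\lesssim2^{-|j-j'|/2}$, its $L_2$-norm is
$\lesssim h_kj_k^{1/2}$. So $\ell(K)\lesssim\sqrt n$.

{\bf Step 2. Approximation numbers.} Here $p<2<q\le p'$ and $\kappa=q$. By
(\ref{bess}) and its dual version, the maps $B:f\mapsto(f_i)\in l_2$ and
$A:{\bf e}_i\mapsto\phi_i\in L_q$ have norms $\lesssim1$. By (\ref{norml}), for
$t\ge1$,
$$
N(t):=\sum_{\sigma_{k,j}>t}2^j\lesssim Mt^{-q}.
$$
On the coordinates with $\sigma_i>t$ we have $\ell(A)\lesssim N(t)^{1/q}$ and
$\ell(B^*)\lesssim N(t)^{1/p'}$, since the sums over $j$ are geometric. The
levels with $\sigma_{k,j}>t_*:=n^{1/2-1/q}$ have total rank $\lesssim n$, and we
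remove them. The others are split into groups
$t_{l-1}<\sigma_{k,j}\le t_l$, $t_0=1$. On the $l$th group we write $K$ as
$t_l\,(A\,{\rm diag}(\sigma_i/t_l))\,B$.

If $q<p'$, define $t_l\le\sqrt n$ by $\sqrt n/t_l=(\sqrt n/t_{l-1})^{q/p'}$. Then
there are at most $C$ groups (a similar grouping is used in \cite{Guo}). On the
$l$th group $\ell(A\,{\rm diag}(\sigma_i/t_l))\lesssim\sqrt n/t_l$ by Step 1, and
$\ell(B^*)\lesssim\sqrt n/t_l$. Lemma \ref{samp} with $L=1$ approximates each
group with rank $\lesssim n$.

If $q=p'$, take $t_l=2^l$, $l\le L=\lceil\log_2t_*\rceil$, and apply Lemma
\ref{samp} to all groups at once. Since $N(t)\le2\,{\rm card}\{m:b^*_m>t\}$, the
rank is
$$
\lesssim\sum_l4^l\bigl(N(2^{l-1})^{2/q}+L\bigr)\lesssim
\sum_{m\le M}(b_m^*)^2m^{2/q-1}+Lt_*^2\lesssim n.\qedhere
$$
\end{proof}

By (\ref{ps1}) and (\ref{ps2}), part (a) implies
$s_{n-1}(D_b)\lesssim\Psi_n(b)$ for all $n\ge1$. Given a small $\eta>0$, put
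$n_j=\lfloor(1-2^{-\eta})2^{-\eta j}n\rfloor$. Then
\begin{equation}\label{alloc}
\sum_{j\ge0}n_j\le n,\qquad s_{n_j}(D_b)\lesssim2^{\eta j/2}\Psi_n(b).
\end{equation}
Together with (\ref{ps1}), this shows that for fixed $t>1/\kappa$
\begin{equation}\label{summ}
U_j\prec2^{-jt}D_{b^{[C2^j]}}\ \ (j\ge0)\quad\Longrightarrow\quad
s_n\Bigl(\sum U_j\Bigr)\lesssim\Psi_n(b).
\end{equation}

The next lemma is a weighted form of Gluskin's averaging argument \cite{Gl};
lower estimates that use many levels at once appear in \cite{Ma1}. In it, $h$ is
an arbitrary family.

\begin{Lem}\label{core}
For each of finitely many $k$, let $\F$ contain all cubes of $N_k\ge1$
generations, and no other cubes. Suppose that
$\Sigma:=\sum h_k^\kappa N_k^{\hat q/2}\asymp M$ and that for all $i\in\F$
$$
\sigma_i^\kappa=h_k^\kappa|Q|,\qquad \sigma_i\gtrsim1,\qquad
\pi_i:=\sigma_i^\kappa N_k^{\hat q/2-1}/\Sigma\le\frac1{2n}.
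$$
Then $s_n(D^\F)\gtrsim1$.
\end{Lem}

\begin{proof}
We use only the supports, the boundedness and the $L_2$-estimate of Theorem
\ref{wav}, which are common to $\{\omega_Q\}$ and $\{(\nabla^r\omega)_Q\}$. So
the Gelfand case follows from the Kolmogorov case by duality. Approximation
numbers dominate both. Thus we consider Kolmogorov numbers, and $\hat q=q$.

Put $\varrho_k=h_k^\kappa N_k^{q/2}/\Sigma$ and $m_i=\varrho_k|Q|=N_k\pi_i$. Then
$\sum\varrho_k=\sum\pi_i=1$. Since $m_i\asymp\sigma_i^\kappa(N_k/n)^{q/2}$,
\begin{equation}\label{mi}
m_i^{1/2-1/q}\asymp\sqrt{n\pi_i}\,\sigma_i^{-\kappa/q}.
\end{equation}
Let $(A\zeta)_i=m_i^{1/2-1/q}\zeta_i$. The $L_2$-estimate in each copy and
H\"older's inequality in $k$ give $\|A\zeta\|_{[q']}\lesssim|\zeta|$.

Let $\zeta$ be a random vector with $\Ex\zeta_i\zeta_{i'}=\delta_{ii'}$, and put
$x_i=\pi_i\zeta_i/(\sigma_im_i^{1/2-1/q})$. Then $A^*D^\F x=(\pi_i\zeta_i)$. Let
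$L$ be a subspace of dimension at most $n$ with
$\dist(D^\F x',L)\le\varepsilon\|x'\|_{(p)}$ for all $x'$, and let $\Pi$ be the
orthogonal projection onto $A^*L$. Then
$$
\langle A^*D^\F x,(1-\Pi)\zeta\rangle\le
\varepsilon\|x\|_{(p)}\bigl(\|A\zeta\|_{[q']}+C|\Pi\zeta|\bigr).
$$
The mean of the left-hand side is $\sum\pi_i(1-\Pi_{ii})\ge\frac12$, and
$\Ex|\Pi\zeta|^2\le n$. So $\varepsilon\gtrsim1$, provided that $\zeta$ can be
chosen with
\begin{equation}\label{need}
\Ex\|x\|^2_{(p)}\lesssim1/n,\qquad \Ex\|A\zeta\|^2_{[q']}\lesssim n .
\end{equation}
If $p\le2$, then $\kappa=q$. We take $\zeta=\pi_i^{-1/2}{\bf e}_i$ with
probability $\pi_i$, and (\ref{need}) follows from (\ref{mi}).

Let $p>2$. Put $\epsilon_i=\sigma_i^{-pq/(q-p)}\lesssim1$. Then
$\sigma_i^{-\kappa/q}=\epsilon_i^{1/2-1/q}$ and
$\sigma_i^{\kappa/q-1}=\epsilon_i^{1/p-1/2}$. By (\ref{mi}),
$m_i\lesssim\epsilon_i$. Hence $\theta_i:=c\pi_i/\epsilon_i\le1/N_k$ for a small
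constant $c\in(0,1)$. Take $\zeta_i=\theta_i^{-1/2}\xi_i$, where
$\xi_i\in\{0,\pm1\}$ are independent, symmetric, and non-zero with probability
$\theta_i$. By (\ref{mi}),
$$
|(A\zeta)_i|\asymp n^{1/2}\epsilon_i^{1/q'}|\xi_i|,\qquad
|x_i|\asymp n^{-1/2}\epsilon_i^{1/p}|\xi_i| .
$$
The sum $\sum\epsilon_i|\xi_i|$ has mean $c$ and variance $\lesssim1$. With
(\ref{typ}) this gives the second bound in (\ref{need}). Further,
$\theta_i(\epsilon_i/|Q|)^{2/p}=\theta_i^{1-2/p}(c\varrho_k/N_k)^{2/p}
\le\varrho_k^{2/p}/N_k$. By Rosenthal's inequality,
$$
n^{p/2}\,\Ex\|x\|_{(p)}^p\lesssim\sum\theta_i\epsilon_i+
\int\Bigl(\sum\theta_i(\epsilon_i/|Q|)^{2/p}\chi_Q\Bigr)^{p/2}
\le c+\sum\varrho_k\lesssim1.\qedhere
$$
\end{proof}

\begin{Lem}\label{lower}
{\rm(a)} For every bounded family $b$ we have
$\Psi_n(b)\lesssim s_n(D_b)+n^{-\beta}b_1^*$.

{\rm(b)} If $\gamma=1/\kappa$ and $I$ is bounded, then $\Lambda_n\lesssim s_n(I)$.
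\end{Lem}

\begin{proof}
(a) We may assume that $b=(b_1\ge\dots\ge b_M)$. Let $\tau=\kappa$, and
normalize so that $\sum b_k^\kappa=M$. If $b_1^\kappa>M/(4n)$, then
$n^{-\beta}b_1\gtrsim1$. Otherwise apply Lemma \ref{core} to $h=b$, keeping only
$Q=[0,1]^d$ and those $k$ for which $b_k^\kappa\ge\frac12$.

Let $\tau=2$, so that $\kappa=q=p'$. For $2n\le2^j\le M/2$, lower the diagonal on
the block $2^j<m\le2^{j+1}$ to $b_{2^{j+1}}$, and delete all other coordinates.
Call the result $D$, and put $x_j=2^{j/q}b_{2^{j+1}}$. Then
$\Psi_n(b)\lesssim n^{-1/2}|x|+n^{-\beta}b_1$. Let $\rk(D-R)\le n$ and
$\|R\|=\varepsilon$. All rows and columns of $R$ have $l_q$-norm at most
$\varepsilon$. So the block $(j,j')$ of $R$ has squared Hilbert--Schmidt norm at
most $\varepsilon^22^{j+j'-2\max(j,j')/q}$.

Multiply $D$ and $R$ on both sides by the diagonal matrix equal to
$(x_j2^{-j/q'})^{1/2}$ on the $j$th block, obtaining $\tilde D$ and $\tilde R$.
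Then $\tilde D$ has entries $x_j^22^{-j}\le|x|^2/(2n)$ and trace $|x|^2$, while
$$
|\tr\tilde R|\le\varepsilon\sum x_j2^{j/q}\lesssim\varepsilon\sqrt n\,|x|,\qquad
\|\tilde R\|_{HS}^2\le\varepsilon^2\sum x_jx_{j'}2^{-|j-j'|/q}
\lesssim\varepsilon^2|x|^2 .
$$
If $\Pi$ is the orthogonal projection onto the range of $\tilde D-\tilde R$, then
$$
|x|^2/2\le\tr(1-\Pi)\tilde D=\tr(1-\Pi)\tilde R\lesssim\varepsilon\sqrt n\,|x| .
$$
Thus $n^{-1/2}|x|\lesssim\varepsilon$.

(b) For bounded $n$ we have $\Lambda_n\asymp h_1^*$, so by monotonicity of $s_n$
we may assume that $n$ is large. Select $M$ coefficients and relabel them so that
$h_k^*/2\le h_k\le h_k^*$ for $1\le k\le M$. Normalize so that
$\sum_{k\le M}h_k^\kappa(1+\log\frac Mk)^{\hat q/2}=M$. Keep only those $k$ for
which $h_k^\kappa\ge c(M/k)^{1/2}$. For small $c$ they carry at least half of the
sum. Fix $0<\eta<\min\{\frac12,1-\frac2{\hat q}\}$, and put
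$N_k=1+\lfloor\frac\eta d\log_2\frac Mk\rfloor$. There are at least $N_k$
generations with $h_k^\kappa|Q|\ge c$; include the last $N_k$ of them in $\F$.
Then $\Sigma\asymp M$ and $c\le\sigma_i^\kappa\lesssim M^\eta$. Hence
$\pi_i\lesssim M^{\eta-1}\log^{\hat q/2}M=o(1/n)$. Apply Lemmas \ref{core} and
\ref{test}.
\end{proof}

We turn to $T$. The operators $S_\J$ are not of Volterra type, so we work in a
larger class, where induction on the dimension is possible.

\begin{Def}
A bounded operator $S:L_p(0,\frac12)\to L_q(0,\frac12)$ has order at most $N$ if
it is a direct sum, over disjoint open intervals $J$, of operators of the
following kind. There are subspaces $V_\pm\subset V$, depending on $J$, with
$\dim V_++\dim V_-\le N$, and locally $p'$-integrable maps $t\mapsto k_t^\pm\in
V_\pm$, such that on functions with compact support in $J$ the operator has the
kernel $k_t^+(x)$ for $x<t$ and $k_t^-(x)$ for $x>t$.
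\end{Def}

For any bounded operator $S$ put
$$
\loc_m(S)=\inf_\J\max_{J\in\J}\|\chi_JS\chi_J\|,\qquad
\DD_n(S)=\Psi_n(\{\loc_m(S)\}),
$$
where $\J$ runs over the partitions of $(0,\frac12)$ into at most $m$ intervals.
Since $\loc_{2m-1}(S+S')\le\loc_m(S)+\loc_m(S')$, we have
$\DD_n(S+S')\lesssim\DD_n(S)+\DD_n(S')$ by (\ref{ps1}).

Put $\gamma_0=\frac1{p'}+\frac1q$. Then $\gamma_0>1/\hat q\ge1/\kappa$. We shall
use the following remark. Given $P\in L_q(J)$ and $c\in L_{p'}(J)$, cut $J$ into
$N$ intervals of equal measure with respect to the density
$|P|^q/\|P\|_q^q+|c|^{p'}/\|c\|_{p'}^{p'}$. Then any two pieces $J'$, $J''$
satisfy
\begin{equation}\label{cut}
\|P\|_{L_q(J')}\|c\|_{L_{p'}(J'')}\lesssim N^{-\gamma_0}\|P\|_q\|c\|_{p'} .
\end{equation}

\begin{Lem}\label{struct}
Let $S$ have order at most $N$, $N\ge1$. Then $S=U+S'$, where $S'$ has order at
most $N-1$ and $\|U\|\lesssim\|S\|$, and there is a family $b$ such that for all
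$n$
\begin{gather}
s_n(U)+\DD_n(U)\lesssim\Psi_n(b),\label{st1}\\
\Psi_n(b)\lesssim\DD_n(S),\qquad
\Psi_n(b)\lesssim s_n(S)+n^{-\beta}\|S\|.\label{st2}
\end{gather}
\end{Lem}

\begin{proof}
{\bf Step 1. Blocks.} Consider a non-zero summand on $J=(t_-,t_+)$. Reversing
the orientation if necessary, assume $V_-\ne0$. Write
$|P|^+_y=\|P\|_{L_q(t_-,y)}$ and $|P|^-_y=\|P\|_{L_q(y,t_+)}$. Put $y_0=t_-$. Let
$y_i$ be the least $y\in(y_{i-1},t_+)$ such that
\begin{equation}\label{grow}
|P|^+_{y_{i-1}}\le\tfrac12|P|^+_y\ \text{ for all }P\in V_+,\qquad
|P|^-_y\le\tfrac12|P|^-_{y_{i-1}}\ \text{ for all }P\in V_- .
\end{equation}
If there is no such $y$, put $y_i=t_+$ and stop. A non-zero element of $V$
vanishes on no interval. So the construction is well defined, and the blocks
$J_i=(y_{i-1},y_i)$ exhaust $J$. Put $b_i=\|S\chi_{J_i}\|\le\|S\|$, and let $b$
be the family of these numbers over all summands.

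If $f\in L_p(J_i)$, then $Sf$ agrees with an element of $V_+$ to the left of
$J_i$ and with an element of $V_-$ to the right of it. By (\ref{grow}),
\begin{equation}\label{decay}
\|Sf\|_{L_q(J_{i\pm j})}\le2^{1-j}\|Sf\|_q,\qquad j\ge1 .
\end{equation}

{\bf Step 2. Lowering the order.} Condition (\ref{grow}) fails for every
$y\in J_i$. Let $y\to y_i$. By compactness there is a non-zero $P\in V_+$ with
$|P|^+_{y_i}\le2|P|^+_{y_{i-1}}$, or a non-zero $P\in V_-$ with
$|P|^-_{y_{i-1}}\le2|P|^-_{y_i}$. The two cases are symmetric; consider the
first. Normalize $|P|^+_{y_{i-1}}=1$, and take a unit vector
$y^*\in L_{q'}(t_-,y_{i-1})$ with $\langle P,y^*\rangle=1$. Put
$c(t)=\langle k_t^+,y^*\rangle$ for $t\in J_i$. Since
$\int cf=\langle Sf,y^*\rangle$ for $f$ compactly supported in $J_i$,
$$
\|c\|_{L_{p'}(J_i)}\le b_i,\qquad \|P\|_{L_q(J_i)}\le2 .
$$
Let $R_i$ be the operator on $J_i$ with the kernel $P(x)c(t)\chi_{\{x<t\}}$. For
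$\chi_{J_i}S\chi_{J_i}-R_i$ the space $V_+$ can be replaced by its proper
subspace $V_+\cap\ker y^*$. Define, on each summand,
$$
S'=\bigoplus_i(\chi_{J_i}S\chi_{J_i}-R_i),\qquad
U=\sum_{i\ne i'}\chi_{J_{i'}}S\chi_{J_i}+\bigoplus_iR_i .
$$

{\bf Step 3. Proof of (\ref{st1}).} For fixed $j\ge1$ and a fixed sign, the
operators $\chi_{J_{i\pm j}}S\chi_{J_i}$ form a direct sum. They have rank at
most $r$ and, by (\ref{decay}), norm at most $2^{1-j}b_i$. Next, bisect $J_i$
repeatedly as in (\ref{cut}). As in Christ and Kiselev \cite{CK}, the triangle
$x<t$ splits into rectangles, with $2^j$ rectangles at step $j\ge0$. The part of
$R_i$ at step $j$ is a direct sum of $2^j$ operators of rank one and norm
$\lesssim2^{-j\gamma_0}b_i$. Since $\gamma_0<1$, we get $U=\sum U_j$ with
$U_j\prec2^{-j\gamma_0}D_{b^{[C2^j]}}$. So $\|U\|\lesssim b_1^*$, and
$s_n(U)\lesssim\Psi_n(b)$ by (\ref{summ}).

Let $\varepsilon=b^{(\gamma_0)}_m$. Cut each block with $b_i>\varepsilon$ into
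$\lceil(b_i/\varepsilon)^{1/\gamma_0}\rceil$ pieces as in (\ref{cut}). There are
at most $2(m-1)$ pieces, and on each of them the compression of $U$ has norm
$\lesssim\varepsilon$. The same holds on each gap between these blocks, by the
above decomposition restricted to the blocks with $b_i\le\varepsilon$. Hence
$\loc_{4m-3}(U)\lesssim b_m^{(\gamma_0)}$, and $\DD_n(U)\lesssim\Psi_n(b)$ by
(\ref{ps1}) and (\ref{ps3}).

{\bf Step 4. Proof of (\ref{st2}).} For $b_i>0$ take a unit vector
$f_i\in L_p(J_i)$ with $\|Sf_i\|\ge b_i/2$, and put $F_i=Sf_i/\|Sf_i\|$. Let
$\tilde J_i$ be the interval formed by the blocks $J_{i'}$, $|i-i'|\le3$. By
(\ref{decay}), $\|F_i\|_{L_q(\tilde J_i)}\ge\frac12$. A point lies inside at most
seven of the intervals $\tilde J_i$. Therefore $b^*_{7m-6}\le4\loc_m(S)$, which
gives the first inequality.

Choose $y_i^*\in L_{q'}(\tilde J_i)$ with $\|y_i^*\|\le2$ and
$\langle F_i,y_i^*\rangle=1$. By (\ref{decay}),
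$|\langle F_i,y_{i'}^*\rangle|\lesssim2^{-|i-i'|}$, and this pairing vanishes for
blocks of different summands. Let $i$ run through one residue class modulo a
large absolute constant. Then the $\tilde J_i$ are disjoint, and the matrix
$(\langle F_i,y^*_{i'}\rangle)$ differs from the identity of $l_q$ by at most
$\frac12$ in norm. So the corresponding part of $D_b$ is $\prec S$. Apply Lemma
\ref{lower}(a) and sum over the classes.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{rl}]
{\bf Step 1.} By Lemma \ref{part} there are partitions $\J_j$, $j\ge0$, each
refining the previous one, such that ${\rm card}\,\J_0\le n$,
${\rm card}\,\J_j\le2^{j+1}n$, and $E(J)\le2e_{2^jn}$ for $J\in\J_j$. Put
$S_1=S_{\J_0}$. The kernel of $T$ is $k_t(x)\chi_{\{x<t\}}$ with $k_t\in V$, and
$\Pi_J\chi_JT\chi_J$ has a kernel $m_t(x)$ with $m\in L_{p'}(J;V)$. So $S_1$ has
order at most $2r$, with $k^+=k-m$ and $k^-=-m$.

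Apply Lemma \ref{struct} $2r$ times. We get $S_l=U_l+S_{l+1}$ and families $b^l$,
where $S_{2r+1}=0$ and $\|S_l\|\lesssim e_n$. Put $\Theta=\sum_l\Psi_n(b^l)$.
Since $\rk(T-S_1)\le rn$, inequality (\ref{st1}) gives
$$
s_{3rn}(T)\lesssim\Theta,\qquad
s_{3rn}(S_l)\lesssim s_n(T)+\sum_{l'<l}\Psi_n(b^{l'}).
$$
By (\ref{st2}), (\ref{ps2}) and induction on $l$,
$\Theta\lesssim s_n(T)+n^{-\beta}e_n$. Also
$\DD_n(U_l)\lesssim\Psi_n(b^l)\lesssim\DD_n(S_l)$, whence
$\DD_n(S_{l+1})\lesssim\DD_n(S_l)$ and $\Theta\asymp\DD_n(S_1)$. Thus
\begin{equation}\label{both}
s_{3rn}(T)\lesssim\DD_n(S_1)\lesssim s_n(T)+n^{-\beta}e_n .
\end{equation}

{\bf Step 2. The upper estimate.} Fix $\eta\in(0,1)$ with
$\gamma':=(1-\eta)\gamma_0>1/\kappa$. For $i\ge0$ write
$S_1=S_{\J_i}+\sum_{j<i}(S_{\J_j}-S_{\J_{j+1}})$. The compression of the $j$th
difference to $J\in\J_{j+1}$ takes values in $V|_J$. So it is a sum of at most
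$r$ operators of rank one and norm $\lesssim e_{2^jn}$. For each of them cut $J$
into $\lceil2^{(i-j)(1-\eta)}\rceil$ pieces as in (\ref{cut}). All these cuts,
together with those of $\J_i$, number at most $C2^in$. Hence
$$
\loc_{C2^in}(S_1)\lesssim\sum_{j\le i}2^{-(i-j)\gamma'}e_{2^jn}.
$$
Since also $\loc_m(S_1)\lesssim e_n$, for all $m$ we have
$\loc_m(S_1)\lesssim\sum_{j\ge0}2^{-j\gamma'}(e\wedge e_n)_{\lceil m/(C2^{j+1})\rceil}$.
By (\ref{ps1}), $\DD_n(S_1)\lesssim\Psi_n(e\wedge e_n)$. Apply (\ref{both}).

{\bf Step 3. The lower estimate.} If $J$ lies in an element of $\J_0$, then
$E(J)\le\|\chi_JS_1\chi_J\|$. So $e_{n+m}\le\loc_m(S_1)$, and by (\ref{ps2}) and
(\ref{both})
$$
\Psi_n(e\wedge e_n)\lesssim\DD_n(S_1)+n^{-\beta}e_n\lesssim s_n(T)+n^{-\beta}e_n .
$$
Replace $n$ by $2n$. It remains to note that $n^{-\beta}e_{2n}\lesssim s_n(T)$,
by Lemma \ref{part} and Theorem \ref{balls}.
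\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By (\ref{ws}) it suffices to estimate $s_n(I)$. Let $K$ be any multiscale
operator with coefficients $h$. By Lemmas \ref{part}, \ref{dec} and \ref{test},
\begin{equation}\label{one}
\mu_m\id^m\prec I,\qquad m\in\N .
\end{equation}

{\bf Step 1.} Let $p\ge q$ or $\hat q\le2$, and put $\varepsilon=\mu_n$. Take a
partition $\J$ into at most $n$ intervals with $E(J)\le2e_n$. By Lemma
\ref{part}, $s_{rn}(T)\lesssim n^{1/\nu}\varepsilon$. By (\ref{tr2}),
$\rk K^\varepsilon\lesssim n$. If $p\le q$, then
$\|K_\varepsilon\|\lesssim\varepsilon$. If $p>q$, then by (\ref{tr1}) and
(\ref{tr2})
$$
\|K_\varepsilon\|^\nu\lesssim n\varepsilon^\nu+\sum_{h_k\le\varepsilon}h_k^\nu
\lesssim n\varepsilon^\nu .
$$
Indeed, all but at most $n$ of the $\Delta_k$ lie in elements of $\J$, and
$\sum_{\Delta_k\subset J}h_k^\nu\lesssim E(J)^\nu$. Lemma \ref{dec} now gives the
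upper estimate. The lower one follows from (\ref{one}) and Theorem \ref{balls}.

{\bf Step 2.} Let $p<q$, $\hat q>2$. Put $H=h^{(\gamma)}$. Let
$\Phi_n'=\Psi_n(H\wedge H_n)$, with $\Lambda_n$ added if $\gamma=1/\kappa$. Then
$\Phi_n\asymp\Psi_n(e\wedge e_n)+\Phi_n'$. By Theorem \ref{rl} and Lemma
\ref{dec}, it remains to prove that
\begin{equation}\label{goal}
s_{Cn}(K)\lesssim\Phi_n'\lesssim s_n(I).
\end{equation}
By definition,
\begin{equation}\label{dbl}
H_{Nm}\ge N^{-\gamma}H_m,\qquad N,m\in\N .
\end{equation}
So (\ref{one}) and Theorem \ref{balls} give
\begin{equation}\label{two}
n^{-\beta}H_n+H_M\lesssim s_n(I).
\end{equation}

{\bf Substep 2.1.} Let $\gamma>1/\kappa$, and take $\varepsilon=H_n$. Let $b$ be
the family in which $\sigma_{k,j_k}$ is repeated $2^{j_k}$ times. Then
$b^*\le H\wedge H_n$. Also
$\min\{\varepsilon,h_km^{-\gamma}\}\lesssim\sigma_{k,j_k}\lceil m2^{-j_k}\rceil^{-\gamma}$,
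so $H\wedge H_n\lesssim b^{(\gamma)}$. By (\ref{ps3}), $\Phi_n'\asymp\Psi_n(b)$.
The sum over $k$ of the levels $j_k+j$ is $\prec2^{-j\gamma}D_{b^{[C2^j]}}$. So
the upper estimate in (\ref{goal}) follows from (\ref{tr2}) and (\ref{summ}). The
lower one follows from Lemmas \ref{test}, \ref{lower}(a) and (\ref{two}).

{\bf Substep 2.2.} Let $\gamma<1/\kappa$. By (\ref{dbl}) and (\ref{ps1}),
$\Phi_n'\asymp H_M$, and (\ref{two}) gives the lower estimate. Take
$\varepsilon=H_M$; then $\|K_\varepsilon\|\lesssim\varepsilon$. For $j\ge1$, the
sum over $k$ of the levels $j_k-j$ is $\prec2^{j\gamma}\varepsilon\,\id^N$ with
$N\lesssim2^{-j}M$, by (\ref{tr2}). By (\ref{alloc}) and (\ref{ps2}),
$$
s_n(K^\varepsilon)\lesssim\varepsilon\sum_j2^{j(\gamma-1/\kappa+\eta/2)}
\lesssim\varepsilon
$$
for small $\eta$.

{\bf Substep 2.3.} Let $\gamma=1/\kappa$. By (\ref{dbl}),
$m^\gamma H_m\lesssim m_1^\gamma H_{m_1}$ for $m\le m_1$. Since
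$1+\log(M/n)\asymp1+\log n$, it follows that
$\Psi_n(H)\asymp\Psi_n(H\wedge H_n)$. So Lemma \ref{upper}(b) gives the upper
estimate. By Lemma \ref{lower}(b), $\Lambda_n\lesssim s_n(I)$. If $\tau=\kappa$,
this is enough, because
$$
M\Psi_n(H)^\kappa=\sum_{m\le M}H_m^\kappa\le\sum_{kj\le M}(h_k^*)^\kappa j^{-1}
\le M\Lambda_n^\kappa .
$$
If $\tau=2$, then $p<2<q$, and $\Psi_n(H\wedge H_n)\lesssim s_n(I)$ by assertion
2 of Lemma \ref{test}, Lemma \ref{lower}(a) and (\ref{two}). This proves
(\ref{goal}).

Finally, if $\mu_{2m}\asymp\mu_m$, then $\Phi_{n'}\asymp\Phi_n$ for
$n'\asymp n$, which gives the last assertion of the theorem.
\end{proof}

In both corollaries we use the following consequence of the definitions. If
$\sum h_k^{1/\gamma}<\infty$, then
\begin{equation}\label{reg}
h_m^{(\gamma)}\asymp m^{-\gamma},\qquad\text{and}\qquad
\Lambda_n\asymp(n^{-1}\log n)^{\hat q\gamma/2}\ \text{ for }\gamma=1/\kappa,\ n\ge2 .
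\end{equation}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
Let $J_j=[2^{-j-1},2^{-j}]$, $j\ge1$. On $J_j$ the weights $u$, $w$ are constant
up to bounded factors, and $uw\asymp2^{j\gamma_1}c_j$. The interval $J_j$ meets
$\asymp N_j:=2^{-j}/\varphi(2^{-j})$ of the $\Delta_k$, and for these
$h_k\asymp c_jN_j^{-\gamma_1}$. Since $\gamma_1>\gamma$ and $N_j$ grows
exponentially, (\ref{reg}) applies.

The condition on $\beta_v$ gives
$\|w\|_{L_q(J_{j+i})}\lesssim2^{-\eta i}\|w\|_{L_q(J_j)}$ for some $\eta>0$.
Hence $w\in L_q$ and $\|\chi_{J_{j+i}}T\chi_{J_j}\|\lesssim2^{-\eta i}c_j$,
$i\ge0$. So $T$ is bounded. Together with Lemma \ref{part} and (\ref{scal}), this
shows that $E(J)\asymp\|\{c_j\}_{J_j\subset J}\|_{l_\nu}$ if $J$ is a union of
consecutive $J_j$.

Put $\tilde c_m=m^{-1/\nu}\|\{c_j\}_{j\ge m}\|_{l_\nu}$. Then
$\tilde c_{2m}\asymp\tilde c_m\gtrsim c_j$ for $j\ge m$. For $p>q$, group the
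$J_j$, $j\ge m$, consecutively into $\asymp m$ intervals with
$E\asymp\tilde c_m$. For $p\le q$ their union, and each $J_j$ with
$m\le j\le2m$, has $E\asymp\tilde c_m$. In both cases $e_m\gtrsim\tilde c_m$.

Let $\varepsilon=\tilde c_m+m^{-\gamma}$. Cut each $J_j$, $j<m$, into
$\lceil(c_j/\varepsilon)^{1/\gamma_1}\rceil$ equal parts; they have
$E\lesssim\varepsilon$. There are $\lesssim m$ parts, since
$\sum_{j<m}c_j^{1/\gamma_1}$ is $\lesssim mc_m^{1/\gamma_1}$ for
$\alpha<\gamma_1$ and $\lesssim m^{1-\gamma/\gamma_1}$ otherwise. So
$e_{Cm}\lesssim\varepsilon$, and $\mu_m\asymp m^{-\gamma}+\tilde c_m$. It remains
to substitute this into Theorem \ref{main}. For $p<q$, $\hat q>2$, the sum
defining $\Psi_n(\tilde c\wedge\tilde c_n)$ is dominated by $m\asymp n$ if
$\alpha>1/\kappa$ and by $m\asymp M$ if $\alpha<1/\kappa$; for $\alpha=1/\kappa$
it gives the integral in $\Upsilon_n$.
\end{proof}

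\begin{proof}[\bf Proof of Corollary \ref{cor2}]
Here $\sum h_k^{1/\gamma}=\sum\varphi_k^d<\infty$, so (\ref{reg}) applies. Since
$\varphi$ increases, the kernel of $T$ is at most
$(t-x)^{r-1}\varphi(t)^{(d-1)(1/q-1/p)}$. For $p\ge q$ this shows that $T$ is
bounded and $E(J)\lesssim|J|^{\gamma_1}$. Hence $\mu_m\asymp m^{-\gamma}$.

Let $p<q$, $J=(t_-,t_+)$, and
$F(t)=(t-t_-)^{\gamma_1}\varphi(t)^{(d-1)(1/q-1/p)}$. On $J$ the kernel is at most
$F(t)(t-t_-)^{-1/p'-1/q}$. By Hardy's inequality,
$\|\chi_JT\chi_J\|\lesssim\sup_JF$. Conversely, let $t_->0$, let $F$ attain its
maximum on $[t_-,t_+]$ at $t$, and put $t'=(t_-+t)/2$. From $F(t')\le F(t)$ we
get $\varphi(t)\lesssim\varphi(t')$. By (\ref{scal}),
$E(J)\ge E((t',t))\asymp F(t)$. The case $t_-=0$ follows by passing to the limit.
Thus $E(J)\asymp\sup_JF$. With Lemma \ref{dec} this gives the embedding criterion
and $e_m\asymp\tilde e_m$. Bisecting the intervals $(t_{i-1},t_i)$ shows that
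$\tilde e_{2m}\ge2^{-\gamma_1}\tilde e_m$. So $\mu_{2m}\asymp\mu_m$, and Theorem
\ref{main} gives the exact order.
\end{proof}

\end{document}
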